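\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1in]{geometry}

\newcommand{\B}{\mathbf B}
\newcommand{\Bm}{\mathbf B_-}
\newcommand{\bE}{\mathbf E}
\newcommand{\cO}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Movb}{\overline{Mov}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A line bundle with dense diminished base locus]
{A Line Bundle on a Threefold with Dense Diminished Base Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every positive characteristic, we construct a pseudoeffective line
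bundle on a smooth projective rational threefold which has negative
degree on a Zariski dense set of curves. Its diminished base locus is a
countably infinite union of curves, and it has no weak Zariski
decomposition. Lesieutre's example with these properties has irrational
coefficients, and no example exists in dimension two. Over the complex
numbers we obtain a weaker result, a pseudoeffective line bundle on a
fivefold whose diminished base locus is dense and not closed.
\end{abstract}

\maketitle

\section{Introduction}

The failure of a pseudoeffective $\R$-divisor $D$ to be nef is recorded
by its diminished base locus
\[
\Bm(D)=\bigcup_A \B(D+A).
\]
Here $A$ runs over the ample $\R$-divisors for which $D+A$ is a
$\Q$-divisor, and $\B$ denotes the stable base locus \cite{elmnp}.
Lesieutre \cite[Theorem 1.1]{les} found an $\R$-divisor on a blow-up of
$\P^3$ for which this locus is a dense countable union of curves. His
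divisor is an eigenvector of a Cremona action, and its degrees on these
curves are negative numbers tending to zero. In particular, no positive
multiple of it is a rational class. We prove that in positive
characteristic all the conclusions of his theorem can be achieved with
integer coefficients, in the same dimension.

\begin{theorem}\label{main}
Over any uncountable algebraically closed field of characteristic $p>0$,
there are a smooth projective rational threefold $X$ and a
pseudoeffective Cartier divisor $L$ on $X$ such that:
\begin{enumerate}
\item $L$ has negative degree on each member of a sequence of curves
$C_n$, and $\bigcup_n C_n$ is Zariski dense in $X$.
\item $\Bm(L)$ is a countably infinite union of curves. It is dense and
not closed.
\item If $f\colon Y\to X$ is a generically finite surjective morphism
from a normal projective variety, then $f^*L$ is not numerically
equivalent to the sum of a nef and an effective $\R$-Cartier divisor.
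\end{enumerate}
Moreover, for any ample divisor $A$ on $X$, the fourfold
$\P_X(\cO_X\oplus\cO_X(A))$ carries a big Cartier divisor whose
diminished base locus is a countably infinite union of curves.
\end{theorem}

Zariski decomposition rules out each of (1)--(3) on a smooth surface, so
the dimension of $X$ is optimal. The example is explicit. Let $x,t,y$ be
the coordinates on $(\P^1)^3$, and fix a scalar $\beta$ transcendental
over $\F_p$. Then $X$ is obtained by blowing up $p+1$ times over each of
the four curves
\[
\{x=y=\infty\},\qquad \{x=y=0\},\qquad \{x=y=1\},\qquad
\{x=t,\ y=\beta\}.
\]

We do not know whether Theorem~\ref{main} holds in characteristic zero.
There we can prove only the following, by a different method.

\begin{theorem}\label{charzero}
There are a smooth complex projective rational fivefold and a
pseudoeffective Cartier divisor on it whose diminished base locus is
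Zariski dense and not closed. This divisor has no weak Zariski
decomposition.
\end{theorem}

This second theorem depends on the recent preprint \cite{oai} on
Nagata's problem, and it does not assert that the divisor is negative on
a dense set of curves. The proof of Theorem~\ref{main} is elementary and
independent of \cite{oai}.

The curves $C_n$ lie in distinct fibers of a morphism $X\to\P^1$, and
$L$ is nef on the very general fiber. It is known that nefness of a line
bundle can fail to be open in this way in positive characteristic.
Langer \cite{langer} deduced this from the family of quartics studied by
Monsky \cite{monsky} and by Brenner and Monsky \cite{bm}. Our
construction uses the same mechanism, in which a rank two bundle is
destabilized by higher and higher powers of Frobenius on special fibers.
The additional difficulty is to find such a family in which the line
bundle is pseudoeffective on the total space. We do this by alternating
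Frobenius with elementary transformations at four points of $\P^1$, an
operation close in spirit to the magnifications and reflections of
Monsky and Teixeira \cite{mt}.

Once a movable class with infinitely many negative curves is available,
the remaining assertions of Theorem~\ref{main} follow by the arguments
of \cite{les}. In a related direction, Lesieutre and Ottem \cite{lo}
found a nef line bundle on a complex threefold having degree zero on
precisely a countably infinite set of curves. The proof of
Theorem~\ref{charzero} combines Lesieutre's construction with
Cutkosky's idea \cite{cut} of using a round cone to force irrational
multiplicities on an integral divisor.

Section~\ref{prelim} collects the facts about base loci that we use.
Section~\ref{frob} constructs a sequence of pencils on $(\P^1)^3$. In
Section~\ref{geom} these pencils supply both the divisor $L$ and its
negative curves, and Section~\ref{zar} finishes the proof of
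Theorem~\ref{main}. Theorem~\ref{charzero} is proved in
Section~\ref{five}.

\section{Preliminaries}\label{prelim}

The ground field $k$ is uncountable and algebraically closed. We write
$\Movb(X)$ for the closed cone in $N^1(X)$ spanned by the classes of
linear systems without fixed divisors. The following properties are
standard; see \cite{elmnp} and \cite[Lemma 2.3]{les}.

\begin{lemma}\label{basic}
Let $D$ and $D'$ be $\R$-divisors on a smooth projective variety $X$.
\begin{enumerate}
\item $\Bm(D)$ is a countable union of subvarieties determined by the
numerical class of $D$. It contains every curve on which $D$ is
negative.
\item $\Bm(D)$ is empty if $D$ is nef, and is contained in $\Supp D$ if
$D$ is effective.
\item $\Bm(D+D')\subseteq\Bm(D)\cup\Bm(D')$.
\item For a morphism $f\colon Y\to X$ of smooth projective varieties,
$\Bm(f^*D)\subseteq f^{-1}\Bm(D)$. Equality holds if $k=\C$ and $f$ is
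birational.
\end{enumerate}
\end{lemma}

The next lemma isolates an argument from the proof of
\cite[Lemma 5.2]{les}.

\begin{lemma}\label{movable}
Let $X$ be a smooth projective threefold and let $D\in\Movb(X)$. Then
$\Bm(D)$ is a countable union of curves, and any infinite set of
$D$-negative curves has Zariski dense union.
\end{lemma}

\begin{proof}
Suppose that $A$ is ample and $D+A$ is a $\Q$-divisor. Then $D+A$ is the
sum of a movable and an ample $\Q$-divisor, so $\B(D+A)$ contains no
surface. Nor does it have an isolated point
\cite[Proposition 1.1]{elmnp2}. We recall the reason, which applies in
any characteristic. If $z$ is isolated in $\Bs(m(D+A))$, blow up the
part of the base ideal supported away from $z$, and normalize. The
moving part of the system now has finite base locus. It is therefore
semiample by the Zariski--Fujita theorem \cite{fujita}, and so
$z\notin\B(D+A)$.

Now let $S\subset X$ be an irreducible surface, with resolution
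$\widetilde S$. The class $D$ is a limit of effective $\Q$-divisors not
containing $S$, so its pullback to $\widetilde S$ is pseudoeffective. By
Zariski decomposition, this pullback is negative on only finitely many
curves. Every curve in $S$ is the image of a curve in $\widetilde S$, so
$S$ contains only finitely many $D$-negative curves.
\end{proof}

\section{Frobenius, elementary transformations, and their iterates}
\label{frob}

In Sections~\ref{frob}--\ref{zar} the characteristic is $p>0$. Fix
$\beta\in k$ transcendental over $\F_p$, and put
\[
c_n=\beta^{p^n}\qquad(n\ge0).
\]
These scalars are pairwise distinct, and none of them is $0$ or $1$.

Let $W=(\P^1)^3$, with coordinates $x=x_1/x_0$, $t=t_1/t_0$ and
$y=y_1/y_0$. Degrees of multihomogeneous forms are listed in this order.
For $c\in k\setminus\{0,1\}$ and $1\le i\le4$, we define a form $u_i$ in
$(x,t)$, a basis $l_i^c,m_i$ of the linear forms in a column vector
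$Y=(Y_0,Y_1)$, and a column vector $v_i^c$:
\[
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
u_i&x_0&x_1&x_1-x_0&t_0x_1-t_1x_0\\
l_i^c&Y_0&Y_1&Y_1-Y_0&Y_1-cY_0\\
m_i&Y_1&Y_0&Y_0&Y_0\\
v_i^c&(0,1)&(1,0)&(1,1)&(1,c)
\end{array}
\]
Thus $l_i^c(v_i^c)=0$ and $m_i(v_i^c)=1$. If $Y^{[p]}$ denotes the
entrywise $p$-th power of $Y$, then
\begin{equation}\label{additive}
l_i^{c_n}(Y^{[p]})=l_i^{c_{n-1}}(Y)^p,\qquad m_i(Y^{[p]})=m_i(Y)^p.
\end{equation}
Put $U=u_1u_2u_3u_4$ and $s_i=l_i^\beta(y_0,y_1)$. The curves
\[
\Gamma_i=\{u_i=s_i=0\}\subset W
\]
are those named in the introduction. They are pairwise disjoint sections
of the projection to the $t$-line.

The elementary transformations we need are given by the matrix
\[
M_c=\begin{pmatrix}
c(1-t)x&(t-c)x+(c-1)t\\[2pt]
cx\bigl((1-c)x+c-t\bigr)&-c(1-t)x
\end{pmatrix},
\]
whose entries we homogenize to forms of bidegree $(2,1)$ in $(x,t)$.

\begin{lemma}\label{matrix}
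We have $\det M_c=c(c-1)(t_1-ct_0)\,U$. For each $i$, both
$l_i^c\circ M_c$ and $M_cv_i^c$ are divisible by $u_i$.
\end{lemma}

\begin{proof}
The determinant follows from the identity
\[
c(1-t)^2x+\bigl((t-c)x+(c-1)t\bigr)\bigl((1-c)x+c-t\bigr)
=(1-c)(t-c)(x-1)(x-t).
\]
The coefficient of $x^2$ in $M_c$, and the values of $M_c$ at $x=0,1,t$,
are respectively
\begin{gather*}
c(1-c)\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
(c-1)t\begin{pmatrix}0&1\\0&0\end{pmatrix},\\
c(t-1)\begin{pmatrix}-1&1\\-1&1\end{pmatrix},\qquad
t(t-1)\begin{pmatrix}-c&1\\-c^2&c\end{pmatrix}.
\end{gather*}
The $i$-th of these is a multiple of the map $Y\mapsto l_i^c(Y)v_i^c$,
which proves the second assertion.
\end{proof}

Define column vectors $V_n$ by $V_0=(y_0,y_1)$ and
\begin{equation}\label{recursion}
V_n=\begin{cases}
M_{c_n}V_{n-1}^{[p]}&\text{for $n$ odd},\\[2pt]
U^{-1}M_{c_n}V_{n-1}^{[p]}&\text{for $n\geq2$ even}.
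\end{cases}
\end{equation}
Their degrees will be expressed in terms of the integers
\[
a_n=\frac{p^n-(-1)^n}{p+1},\qquad
e_n=\sum_{\substack{1\le j\le n\\ j\text{ odd}}}p^{n-j}.
\]
When an index $i$ is fixed, we write
\[
A_n=l_i^{c_n}(V_n),\qquad B_n=m_i(V_n).
\]
By \eqref{additive} and Lemma~\ref{matrix}, there are forms
$\alpha,\alpha',\gamma,\gamma'$ in $(x,t)$, depending on $i$ and $n$,
such that
\begin{equation}\label{local}
U^{\delta}A_n=u_i\bigl(\alpha A_{n-1}^p+\alpha'B_{n-1}^p\bigr),\qquad
U^{\delta}B_n=\gamma A_{n-1}^p+u_i\gamma'B_{n-1}^p.
\end{equation}
Here $\delta=0$ for $n$ odd and $\delta=1$ for $n$ even.

\begin{lemma}\label{degrees}
We have $V_n=G_n\cdot(y_0^{p^n},y_1^{p^n})$, where $G_n$ is a
$2\times2$ matrix of forms of bidegree $(2a_n,e_n)$ in $(x,t)$. Up to a
nonzero constant,
\[
\det G_n=U^{a_n}\prod_{j=1}^n(t_1-c_jt_0)^{p^{n-j}}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, starting from the identity matrix $G_0$. If
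$n\ge2$ is even, then \eqref{local} for the odd index $n-1$ shows that
$u_i$ divides $A_{n-1}$. Both right hand sides of \eqref{local} for the
index $n$ are then divisible by $u_i$. This holds for all four $i$, so
the division by $U$ in \eqref{recursion} introduces no poles.

Frobenius is additive, so $G_n=U^{-\delta}M_{c_n}G_{n-1}^{[p]}$. The
form $U$ has bidegree $(4,1)$, and
\[
a_n=pa_{n-1}+1-2\delta,\qquad e_n=pe_{n-1}+1-\delta.
\]
This gives the degrees and, with Lemma~\ref{matrix}, the determinant.
\end{proof}

For $\tau\in k\setminus\{0,1\}$, let $W_\tau\cong\P^1\times\P^1$ be the
fiber $t=\tau$. After dehomogenizing, $s_i$ and $u_i$ are local
coordinates on $W_\tau$ at the point $\Gamma_i\cap W_\tau$, and $U/u_i$
is a unit there. Let $w_i$ be the monomial valuation at this point with
\[
w_i(s_i)=1,\qquad w_i(u_i)=p+1.
\]

\begin{lemma}\label{weights}
On each fiber $W_\tau$ with $\tau\in k\setminus\{0,1\}$, we have
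\[
\begin{array}{lll}
w_i(A_n)\ge p^n,&w_i(B_n)\ge p^n-1&\quad\text{for $n$ even},\\[2pt]
w_i(A_n)\ge p^n+1,&w_i(B_n)\ge p^n&\quad\text{for $n$ odd}.
\end{array}
\]
\end{lemma}

\begin{proof}
The case $n=0$ holds because $A_0=s_i$. Suppose that $n$ is odd. By
induction $w_i(A_{n-1}^p)\ge p^n$ and $w_i(B_{n-1}^p)\ge p^n-p$, so
\eqref{local} gives
\[
w_i(A_n)\ge(p+1)+(p^n-p),\qquad w_i(B_n)\ge\min(p^n,\,p^n+1).
\]
Suppose that $n\geq2$ is even. Then $w_i(A_{n-1}^p)\ge p^n+p$ and
$w_i(B_{n-1}^p)\ge p^n$. Since $w_i(U)=p+1$, we obtain
\[
w_i(A_n)\ge p^n,\qquad w_i(B_n)\ge\min(p^n-1,\,p^n).\qedhere
\]
\end{proof}

\begin{lemma}\label{pencil}
For $n\ge1$, the two entries of $V_n$ span a pencil on $W$ without fixed
divisors. At any point of $\Gamma_i$ with
$t\notin\{0,1,\infty,c_1,\dots,c_n\}$, its base ideal is
$(s_i^{p^n},u_i^{a_n})$.
\end{lemma}

\begin{proof}
The entries are linearly independent because $\det G_n\ne0$. Put
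$q=p^n$. A linear change of the $y$-coordinates gives
\[
V_n=s_i^q\,g'+m_i(y_0,y_1)^q\,g,
\]
where $g',g$ are columns of forms in $(x,t)$ and $\det(g',g)$ is a
nonzero constant multiple of $\det G_n$. By Lemma~\ref{weights}, the
entries of $g$ have $w_i$-value at least $q-1$ for $n$ even, and at
least $q$ for $n$ odd. They do not involve $y$, so their values are
multiples of $p+1$, and hence are at least $(p+1)a_n$. As this holds on
a general fiber, $u_i^{a_n}$ divides $g$. By Lemma~\ref{degrees}, the
matrix $(g',u_i^{-a_n}g)$ is invertible at the points in the statement.
This identifies the base ideal there.

Multiplication by the adjugate of $G_n$ shows that a common irreducible
factor of the entries of $V_n$ divides both $y_0^q\det G_n$ and
$y_1^q\det G_n$. It must therefore be some $u_i$ or some $t_1-c_jt_0$
with $1\le j\le n$. The base ideal just computed excludes $u_i$. Finally,
up to a power of $U$, the matrix $G_n$ is a product of entrywise
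Frobenius powers of $M_{c_n},\dots,M_{c_1}$. At a general point of
$t=c_j$, the factor coming from $M_{c_j}$ is nonzero and all the other
factors are invertible. So $G_n$ does not vanish along $t=c_j$, and
neither does $V_n$.
\end{proof}

\section{The geometry of $L$}\label{geom}

For each $i$, blow up $\Gamma_i$. Then, $p$ more times, blow up the
intersection of the newest exceptional divisor with the strict transform
of $\{u_i=0\}$. The result is a smooth projective rational threefold
$X$. Its exceptional prime divisors $E_{ij}$, for $1\le i\le4$ and
$1\le j\le p+1$, define the monomial valuations along $\Gamma_i$ with
\[
\ord_{E_{ij}}(s_i)=1,\qquad \ord_{E_{ij}}(u_i)=j.
\]
The ideal $(u_i,s_i^{p+1})$ pulls back to $\cO_X(-Z_i)$, where
$Z_i=\sum_j jE_{ij}$. All the centers are sections over the $t$-line, so
the fiber $X_\tau$ is obtained from $W_\tau$ by the corresponding point
blow-ups.

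Let $H_x,H_t,H_y$ be the pullbacks to $X$ of a point of each of the
three factors. The divisor of Theorem~\ref{main} is
\[
L=2H_x+2H_t+(p+1)H_y-Z_1-Z_2-Z_3-Z_4.
\]

\begin{lemma}\label{Lmov}
The class of $L$ lies in $\Movb(X)$. In particular, $L$ is
pseudoeffective.
\end{lemma}

\begin{proof}
By Lemmas~\ref{degrees} and~\ref{pencil}, the strict transform of the
$n$-th pencil has no fixed divisor, and its class is
\[
D_n=2a_nH_x+e_nH_t+p^nH_y-\sum_{i,j}\min(p^n,ja_n)E_{ij}.
\]
As $n\to\infty$, we have $a_n/p^n\to1/(p+1)$ and $e_n/p^n\to p/(p^2-1)$.
Since $j\le p+1$, it follows that
\[
L=\lim_{n\to\infty}\frac{p+1}{p^n}D_n+\frac{p-2}{p-1}H_t.
\]
The last coefficient is nonnegative and $H_t$ is base point free.
\end{proof}

\begin{lemma}[$=$ Theorem~\ref{main}, (1), (2)]\label{neg}
For each $n\ge1$, the fiber $X_{c_n}$ contains an irreducible curve
$C_n$ with $L\cdot C_n<0$. These curves are Zariski dense, and $\Bm(L)$
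is a countably infinite union of curves.
\end{lemma}

\begin{proof}
Let $h$ be a nonzero form of bidegree $(d_x,d_y)$ on $W_{c_n}$, and let
$R\subset X_{c_n}$ be the strict transform of its divisor. The number
$Z_i\cdot R$ is the local intersection number of $h=0$ with the curve
$u_i=\kappa s_i^{p+1}$ for general $\kappa\in k$, and this is $w_i(h)$.
Hence
\begin{equation}\label{intersection}
L\cdot R=2d_y+(p+1)d_x-\sum_{i=1}^4w_i(h).
\end{equation}

We apply this to the restriction to $t=c_n$ of
\[
h=x_0Y_1-x_1Y_0,\qquad\text{where }(Y_0,Y_1)=V_{n-1}^{[p]}.
\]
Since $c_n\notin\{c_1,\dots,c_{n-1}\}$, the matrix $G_{n-1}$ is
invertible at a general point of this fiber, and so $h\ne0$. Its degrees
are $d_x=2pa_{n-1}+1$ and $d_y=p^n$. Thus
\[
2d_y+(p+1)d_x=
\begin{cases}
4p^n-p+1&\text{for $n$ odd},\\
4p^n+3p+1&\text{for $n$ even}.
\end{cases}
\]

On the fiber $(t_0,t_1)=(1,c_n)$ we have $u_i=l_i^{c_n}(x_0,x_1)$ for
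\emph{all four} values of $i$. Computing the determinant $h$ in the
basis $l_i^{c_n},m_i$ and using \eqref{additive}, we find
\[
h=\pm\bigl(m_i(x_0,x_1)A_{n-1}^p-u_iB_{n-1}^p\bigr).
\]
Lemma~\ref{weights} now shows that $w_i(h)\ge p^n$ for $n$ odd, and that
$w_i(h)\ge p^n+p$ for $n$ even. In both cases \eqref{intersection} gives
\[
L\cdot R\le1-p<0.
\]
Take $C_n$ to be a component of $R$ on which $L$ is negative.

The curves $C_n$ are distinct, because they lie in distinct fibers. They
are contained in $\Bm(L)$ by Lemma~\ref{basic}. The remaining assertions
follow from Lemmas~\ref{movable} and~\ref{Lmov}.
\end{proof}

For example, $C_1$ is the strict transform of the Frobenius graph
$x=y^p$ in the fiber $t=\beta^p$.

\begin{remark}
If $\tau\notin\{0,1,\infty,c_1,c_2,\dots\}$, then
Lemmas~\ref{degrees} and~\ref{pencil} show that $D_n|_{X_\tau}$ is the
class of a pencil without fixed curves. So $L$ is nef on these fibers.
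It has self-intersection zero on every fiber.
\end{remark}

The last assertion of Theorem~\ref{main} comes from the cone
construction of \cite[\S5]{les}.

\begin{lemma}\label{big}
Let $A$ be an ample divisor on $X$. The fourfold
$X'=\P_X(\cO_X\oplus\cO_X(A))$ has a section $E\cong X$ and a big
Cartier divisor $L'$ such that $\Bm(L')$ is the copy of $\Bm(L)$ in $E$.
\end{lemma}

\begin{proof}
Let $\pi\colon X'\to X$ be the projection. The tautological class $\xi$
is nef and big, and there is a section $E$ with $\xi|_E\sim0$ and
$\x i\sim E+\pi^*A$. Choose $m>0$ such that $L+mA$ is ample, and set
$L'=\pi^*L+m\xi$. This divisor is big. By Lemma~\ref{basic},
$\Bm(L')\subseteq\pi^{-1}\Bm(L)$. Since $L'\sim mE+\pi^*(L+mA)$, we also
have $\Bm(L')\subseteq E$. Conversely, $L'|_E\sim L$, so
Lemma~\ref{basic}(4) shows that $\Bm(L')$ contains the copy of $\Bm(L)$
in $E$.
\end{proof}

\section{Zariski decomposition of $L$}\label{zar}

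Following Birkar \cite{birkar}, a \emph{weak Zariski decomposition} of
$D$ consists of a projective birational morphism $f$ from a normal
variety and a numerical equivalence $f^*D\equiv P+N$, where $P$ and $N$
are $\R$-Cartier, $P$ is nef, and $N$ is effective. A birational Zariski
decomposition in the sense of Fujita, of Cutkosky--Kawamata--Moriwaki,
or of Nakayama \cite{nakayama} is in particular a weak one. As in
\cite[\S6]{les}, a dense set of negative curves excludes all of them.

\begin{lemma}[$=$ Theorem~\ref{main}, (3)]
Let $f\colon Y\to X$ be a generically finite surjective morphism, with
$Y$ normal and projective. There are no $\R$-Cartier divisors $P$ and
$N$ on $Y$, with $P$ nef and $N$ effective, such that $f^*L\equiv P+N$.
\end{lemma}

\begin{proof}
If there were, $f(\Supp N)$ would be a proper closed subset of $X$. By
Lemma~\ref{neg}, some $C_n$ is not contained in it. Let $C\subset Y$ be
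an irreducible curve mapping onto this $C_n$. Then
$C\not\subset\Supp N$, so $(P+N)\cdot C\ge0$. On the other hand,
$f^*L\cdot C<0$ by the projection formula.
\end{proof}

This completes the proof of Theorem~\ref{main}. Pulling $L$ back to
$X\times\P^{d-3}$ gives a pseudoeffective line bundle with properties
(1) and (3) in every dimension $d\ge3$.

\section{A fivefold in characteristic zero}\label{five}

In this section $k=\C$. We start with a variant of Lesieutre's divisor
whose coefficients are quadratic irrationals. Let $X_1$ be the blow-up
of $\P^3$ at twelve very general points. Divide the points into three
quadruples, and let $\bE_1,\bE_2,\bE_3$ be the corresponding sums of
exceptional divisors. Put
\[
\lambda=\frac{3+\sqrt5}{2},\qquad
D=4H-\lambda\bE_1-\bE_2-\lambda^{-1}\bE_3,
\]
where $H$ is the pullback of a plane.

We need two facts about very general configurations of points in $\P^3$.
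First, the movable cones of their blow-ups agree in the standard bases
\cite[Lemma 2.2]{les}. Second, follow a line through two of the points
under a finite sequence of standard Cremona transformations, each
centered at four of the points. On the blow-ups, each transformation
flops the six lines joining its centers. As long as the transform of our
line is not one of the six lines about to be flopped, it is disjoint
from them. This is due to Laface and Ugaglia
\cite[Proposition 2.7]{lu}; see also \cite[Theorem 4.3]{les}.

\begin{lemma}\label{quadratic}
The class $D$ lies in $\Movb(X_1)$, and it is negative on a Zariski
dense set of curves.
\end{lemma}

\begin{proof}
Write $(d;a,b,c)$ for $dH-a\bE_1-b\bE_2-c\bE_3$. Apply the Cremona
transformation centered at the third quadruple, and then relabel
cyclically so that this quadruple comes first. The action on divisors is
\[
T(d;a,b,c)=(3d-4c;\,2d-3c,\,a,\,b).
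\]
It preserves the movable cone by the first fact above. Its
characteristic polynomial is $(z^2-1)(z^2-3z+1)$, and it preserves the
bilinear form associated with $2d^2-4(a^2+b^2+c^2)$. The classes $D$ and
$D^-=(4;\lambda^{-1},1,\lambda)$ are eigenvectors with eigenvalues
$\lambda$ and $\lambda^{-1}$. Therefore
\[
\lim_{n\to\infty}\lambda^{-n}T^nH
=\frac{\langle H,D^-\rangle}{\langle D,D^-\rangle}\,D=\frac25D,
\]
and $D\in\Movb(X_1)$.

Given $n$, apply the inverse transformation $n$ times to our
configuration. In the resulting very general configuration, take a line
through two points of the first quadruple. The class $D$ has degree
$4-2\lambda<0$ on it. Now transform this line forward $n$ times. At each
step, $D$ has degree $4-2\lambda^{-1}>0$ on the lines to be flopped.
Inductively, our curve has negative degree, so it is not one of these
lines, and by the second fact it is disjoint from them. Since
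$TD=\lambda D$, the step divides its degree by $\lambda$. We end with a
curve on $X_1$ on which $D$ has degree $\lambda^{-n}(4-2\lambda)$. These
curves are distinct for distinct $n$, and so they are dense by
Lemma~\ref{movable}.
\end{proof}

The system $|8H-3\bE_1-2\bE_2-3\bE_3|$ is nonempty, since the
multiplicities impose at most $96$ conditions on the $165$-dimensional
space of octics. Fix a member $G_1$. The integral divisor
$L_1=3G_1+5(\bE_3-\bE_1)$ satisfies
\begin{equation}\label{Lone}
L_1\equiv2\sqrt5\,D+(3-\sqrt5)\,G_1.
\end{equation}

We next find a surface on which the complementary coefficient $\sqrt5$
occurs. The main theorem of \cite{oai} states that, for an ample line
bundle $A$ on a smooth complex projective surface, the Seshadri constant
at $r$ very general points is $\sqrt{A^2/r}$ for all sufficiently large
$r$. Apply this to $(\P^2,\cO(1))$ with $r=5b^2$, for a large integer
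$b$. Let $X_2$ be the blow-up of these points, let $G_2$ be the sum of
the exceptional curves, and let $L_2$ be the pullback of $\cO(5b)$. Then
$\Theta=L_2-\sqrt5\,G_2$ is nef and $\Theta^2=0$. In particular,
\begin{equation}\label{Ltwo}
L_2\cdot\Theta=\sqrt5\,G_2\cdot\Theta>0.
\end{equation}

From now on we omit pullbacks from the notation. Let
$f\colon Y\to X_1\times X_2$ be a projective log resolution of the ideal
$J=\cO(-G_1)+\cO(-G_2)$ which is an isomorphism outside $G_1\times G_2$.
Write $J\cO_Y=\cO_Y(-E)$, and define a Cartier divisor on $Y$ by
\[
L_Y=L_1+L_2-3E.
\]

\begin{lemma}\label{product}
The divisor $L_Y$ is pseudoeffective. If $C\subset X_1$ is an
irreducible curve with $D\cdot C<0$ and $C\not\subset\Supp G_1$, then
$\Bm(L_Y)$ contains the strict transform of $C\times X_2$.
\end{lemma}

\begin{proof}
Both $G_1-E$ and $G_2-E$ are effective. The first assertion therefore
follows from
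\[
L_Y\equiv2\sqrt5\,D+\Theta+(3-\sqrt5)(G_1-E)+\sqrt5\,(G_2-E).
\]

For the second, choose ample divisors $H_i$ on $X_i$ and an effective
$f$-exceptional divisor $F$ such that $H_1+H_2-F$ is ample. Let
$\epsilon>0$ be small and rational, and let $m$ be sufficiently
divisible. A nonzero section of $m(L_Y+\epsilon(H_1+H_2-F))$ gives a
section $s$ of $m(L_1+\epsilon H_1+L_2+\epsilon H_2)$ on
$X_1\times X_2$, with $v(s)\ge3m\,v(J)$ for every divisorial valuation
$v$. It suffices to prove that every such $s$ vanishes on $C\times X_2$,
for some $\epsilon$ depending only on $C$.

Let $G$ be a component of $G_1$, with multiplicity $\mu$ and local
equation $g$. Let $\nu$ be the order of $s$ along $G\times X_2$. For a
general point $z\in G$, the restriction of $s/g^\nu$ to
$\{z\}\times X_2$ is a nonzero section $s'$ of $m(L_2+\epsilon H_2)$.
For a component $G'$ of $G_2$, consider the monomial valuation along
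$G\times G'$ which gives the equations of $G$ and $G'$ the weights
$1/\mu$ and $1$. It has value $1$ on $J$, so $s'$ vanishes along $G'$ to
order at least $3m-\nu/\mu$. Intersect the divisor of $s'$ with the nef
class $\Theta$. By \eqref{Ltwo},
\[
3m-\nu/\mu\le m(\sqrt5+\kappa\epsilon),\qquad\text{where }
\kappa=\frac{H_2\cdot\Theta}{G_2\cdot\Theta}.
\]
This holds for every $G$, so the $\R$-divisor
\[
\operatorname{div}(s)-m(3-\sqrt5-\kappa\epsilon)\,G_1
\]
is effective. By \eqref{Lone}, its degree on each curve $C\times\{z'\}$
with $z'\in X_2$ is
\[
m\bigl(2\sqrt5\,D+\kappa\epsilon G_1+\epsilon H_1\bigr)\cdot C.
\]
This is negative for small $\epsilon$, and then $s$ vanishes on all of
$C\times X_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{charzero}]
By Lemmas~\ref{quadratic} and~\ref{product}, the set $\Bm(L_Y)$ is
Zariski dense. Since $L_Y$ is pseudoeffective, this set is a countable
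union of proper subvarieties, and so it is not closed.

Suppose that $\phi^*L_Y\equiv P+N$ is a weak Zariski decomposition.
After passing to a resolution, we may assume that the source of $\phi$
is smooth. Lemma~\ref{basic} then gives
$\phi^{-1}\Bm(L_Y)=\Bm(P+N)\subseteq\Supp N$, which contradicts density.
\end{proof}

\end{document}
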